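\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Tensor products of full factors without spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

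\begin{abstract}
Let $M$ be a full factor and $N$ an arbitrary von Neumann algebra. Houdayer, Marrakchi and Verraedt proved that the centralizing nets of $M \ovt N$ come from $N$ and that $\Out(M) \times \Out(N)$ embeds topologically in $\Out(M \ovt N)$. We give a short proof of both statements, in full generality, starting from the definition of fullness. The spectral gap theorems behind the original proof are replaced by an average over signs and a convexity argument.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection*{Introduction}
A uniformly bounded net $(x_i)_{i \in I}$ in a von Neumann algebra $M$ is \emph{centralizing} if $\|x_i \varphi - \varphi x_i\| \to 0$ for each $\varphi \in M_*$. A factor is \emph{full} \cite{Co74} if each of its centralizing nets differs from a bounded net of scalars by a net tending strongly to $0$. For factors of type ${\rm II_1}$, this is the negation of property Gamma \cite{MvN43}. To a full factor $M$, Connes attached the invariant $\tau(M)$, which is the topology on $\R$ pulled back from $\Out(M)$ by the modular homomorphism.

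Connes deduced from his spectral gap theorem that fullness of ${\rm II_1}$ factors is stable under tensor products \cite{Co76}. The general case, together with the computation of the $\tau$ invariant, is due to Houdayer, Marrakchi and Verraedt \cite{HMV16}. Their proof starts from two spectral gap inequalities of Marrakchi, one for $M$ and one for $\Out(M)$ \cite[Theorem 4.4 and Lemma 5.3]{Ma16}, strengthens both, and transfers them to $M \ovt N$. The results of \cite{Ma16} rest in turn on ultraproducts, on the Connes--St\o rmer extraction of almost central spectral projections and on a maximality argument. Marrakchi later found a shorter proof of the spectral gap theorem for $M$ \cite{Ma17a}, as well as a stronger characterization of fullness \cite{Ma18}. As far as we know, every earlier route to the tensor product theorem goes through spectral gap.

A spectral gap inequality controls almost central elements with no bound on their operator norm. The point of this note is that the tensor product theorem needs less. The coefficients of a contraction of $M \ovt N$ come with a joint operator bound, and this bound lets us use the definition of fullness directly.

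\subsection*{Statement of the main results}
We prove the main theorem of \cite{HMV16} and its corollary. No assumption of separability, $\sigma$-finiteness or type is made.

\begin{letterthm}[{\cite[Theorem A]{HMV16}}]\label{thm-main}
Let $M$ be a full factor and let $N$ be a von Neumann algebra. If $(z_i)_{i \in I}$ is a uniformly bounded centralizing net in $M \ovt N$, then $z_i - 1 \otimes y_i \to 0$ strongly for some uniformly bounded centralizing net $(y_i)_{i \in I}$ in $N$.

Furthermore, the homomorphism $\iota : \Out(M) \times \Out(N) \to \Out(M \ovt N)$ induced by $(\alpha, \beta) \mapsto \alpha \otimes \beta$ is a homeomorphism onto its range.
\end{letterthm}

\begin{lettercor}[{\cite[Corollary B]{HMV16}}]\label{cor-main}
If $M_1$ and $M_2$ are full factors, then so is $M_1 \ovt M_2$. A net of real numbers tends to $0$ for $\tau(M_1 \ovt M_2)$ exactly when it tends to $0$ for both $\tau(M_1)$ and $\tau(M_2)$.
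\end{lettercor}

Fullness enters only through Theorem \ref{thm-signs}. Given self-adjoint elements $h_k \in M$ with $\sum_k h_k^2 \leq 1$, we apply the definition of fullness to the unitaries $\exp(\ri t \sum_k \pm h_k)$ and average over the signs. It follows that if the family $(h_k)_k$ is almost centralizing in the $\ell^2$ sense, then it is almost scalar in the $\ell^2$ sense. This computation replaces the spectral gap theorem for $M$. The spectral gap theorem for $\Out(M)$ and the approximation by invertible elements used in \cite{HMV16} are both replaced by Lemma \ref{lem-convex}, whose content is that a positive quadratic form has the same supremum on the unit ball as on the unitary group. There is no ultraproduct, no maximality argument and no distinction between types. Apart from basic facts on von Neumann algebras and their standard forms, the only result we quote is the Russo--Dye theorem.

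Several ideas are borrowed. The polar decomposition step in Theorem \ref{thm-families} adapts to families the argument of \cite[Theorem 3.2]{HMV16}, which goes back to \cite[Lemma 5.3]{Ma16}. Diagonalizing a relative modular operator of $N$, as we do in Lemma \ref{lem-slices}, is the idea of \cite[Lemma 4.1]{HMV16}. Random sums with a fourth moment bound were used by Haagerup \cite{Ha85} to pass from families of approximate intertwiners to bounded ones, and by Marrakchi \cite{Ma17b} to study central sequences in tensor products of finite von Neumann algebras. For recent uses in the tracial setting, see \cite[Lemma 4.1]{Ch26} and \cite[Section 3.4]{AG26}. Everything we need from these sources is proved below. The other results of \cite{HMV16}, including its spectral gap inequalities, are not addressed here.

\tableofcontents

\section{Preliminaries}

\subsection*{Basic notations}
Throughout this section, $P$ and $N$ are nonzero von Neumann algebras. We write $\|\cdot\|_\infty$ for the operator norm, $\Ball(P)$ for the closed unit ball and $\mathcal U(P)$ for the unitary group. The Russo--Dye theorem \cite{RD66} states that $\Ball(P)$ is the norm closed convex hull of $\mathcal U(P)$.

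A \emph{net of families} consists of a family $(a_{i,k})_{k \in K_i}$ for each $i$ in a directed set $I$, the sets $K_i$ being arbitrary. We drop the index $i$ and write $(a_k)$. Limits are always taken in $i$. For nets of families in a Hilbert space, we write
$$a_k \approx b_k \quad \text{if} \quad \lim_i \sum_{k \in K_i} \|a_{i,k} - b_{i,k}\|^2 = 0.$$
This is an equivalence relation. It is preserved when we apply to both sides contractions which may depend on $i$ and $k$, and it implies $\|a_k\| \approx \|b_k\|$.

\subsection*{Standard form}
We refer to \cite{Ha75} and \cite[Chapter IX]{Ta03} for the standard form $(P, \rL^2(P), J, \rL^2(P)_+)$. We put $\xi^* = J\xi$, $\xi x = Jx^*J\xi$ and $[x, \xi] = x\xi - \xi x$. The cone $\rL^2(P)_+$ is self-dual, is fixed pointwise by $J$, spans $\rL^2(P)$ and is stable under the maps $\xi \mapsto x \xi x^*$. A normal state $\varphi$ is implemented by a unique $\xi_\varphi \in \rL^2(P)_+$, and $\varphi(x) = \langle x \xi_\varphi, \xi_\varphi \rangle = \langle \xi_\varphi x, \xi_\varphi \rangle$.

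We identify the bimodules $\rL^2(P \ovt N)$ and $\rL^2(P) \otimes \rL^2(N)$. For a normal state $\varphi$ on $P$, let $\rE_\varphi = \varphi \otimes \id : P \ovt N \to N$. The contraction $V_\varphi : \xi \otimes \eta \mapsto \langle \xi, \xi_\varphi \rangle \eta$ satisfies
\begin{equation}\label{eq-expectation}
V_\varphi(z(\xi_\varphi \otimes \eta)) = \rE_\varphi(z)\eta \quad \text{and} \quad V_\varphi((\xi_\varphi \otimes \eta)z) = \eta \rE_\varphi(z)
\end{equation}
for all $z \in P \ovt N$ and $\eta \in \rL^2(N)$.

The next two inequalities are well known. The second is \cite[Proposition 3.1 (3)]{Ma16}, and we recall its proof.

\begin{lem}\label{lem-lipschitz}
\begin{itemize}
\item[$(\rm i)$] If $h = h^* \in P$ and $f : \R \to \C$ is $c$-Lipschitz, then $\|[f(h), \xi]\| \leq c \|[h, \xi]\|$ for all $\xi \in \rL^2(P)$.
\item[$(\rm ii)$] If $x \in P$ and $\xi, \xi' \in \rL^2(P)_+$, then
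$$\|[|x|, \xi]\|^2 + \|[|x^*|, \xi']\|^2 \leq 2 \|x\xi - \xi' x\|^2.$$
\end{itemize}
\end{lem}

\begin{proof}
Left and right multiplication by $h$ are commuting self-adjoint operators. Integrating $|f(s) - f(t)|^2 \leq c^2 |s - t|^2$ against their joint spectral measure at $\xi$ gives $(\rm i)$. For $(\rm ii)$, apply $(\rm i)$ in $\mathbf M_2(P)$ to the absolute value function, the element $\left(\begin{smallmatrix} 0 & x^* \\ x & 0 \end{smallmatrix}\right)$ and the vector $\left(\begin{smallmatrix} \xi & 0 \\ 0 & \xi' \end{smallmatrix}\right)$.
\end{proof}

\subsection*{Relative modular operators}
Let $\eta, \eta' \in \rL^2(N)_+$ and let $p \in N$ be the support of $\eta$, so that $\eta p = \eta$. The square root of the relative modular operator of $\eta'$ with respect to $\eta$ is a positive self-adjoint operator $D$ on $\rL^2(N)$ whose domain contains $N\eta$ and which satisfies
\begin{equation}\label{eq-modular}
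\forall b \in N, \quad D(b\eta) = \eta' b p
\end{equation}
(see \cite[Section 2]{Ar77}). We use no other property of $D$.

\subsection*{Automorphism groups}
The group $\Aut(P)$ carries the $u$-topology, that of pointwise norm convergence on $P_*$. It acts on $\rL^2(P)$ by unitaries that preserve the cone and satisfy $\theta(x \xi y) = \theta(x)\theta(\xi)\theta(y)$, and the $u$-topology coincides with pointwise norm convergence on $\rL^2(P)$ \cite{Ha75}. We have $\Ad(u)(\xi) = u \xi u^*$ and $(\alpha \otimes \beta)(\xi \otimes \eta) = \alpha(\xi) \otimes \beta(\eta)$.

A uniformly bounded net $(x_i)_{i \in I}$ in $P$ is centralizing if and only if $\|[x_i, \xi]\| \to 0$ for all $\xi \in \rL^2(P)$. Indeed, each of the two conditions defines a unital ${\rm C}^*$-subalgebra of $\ell^\infty(I, P)$. These subalgebras have the same unitaries, namely the nets with $\Ad(u_i) \to \id$, so they are equal.

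The quotient map $\pi_P : \Aut(P) \to \Out(P) = \Aut(P)/\Inn(P)$ is continuous and open, although $\Out(P)$ need not be Hausdorff. If $\pi_P(\theta_i) \to 1$, then along a subnet there are $u_i \in \mathcal U(P)$ with $\Ad(u_i^*) \circ \theta_i \to \id$. To see this, index the subnet by the pairs $(i, \mathcal V)$, where $\mathcal V$ is a neighborhood of $\id$ and $\pi_P(\theta_i) \in \pi_P(\mathcal V)$. In the other direction, we have the following criterion.

\begin{lem}\label{lem-convex}
Let $(\theta_i)_{i \in I}$ be a net in $\Aut(P)$ and $(w_k)$ a net of families in $P$ with $\sum_k \|w_k\|_\infty^2 \leq 1$. Assume that for all $\xi \in \rL^2(P)_+$ we have
$$w_k \xi \approx \theta_i(\xi) w_k \quad \text{and} \quad \sum_k \|w_k \xi\|^2 \to \|\xi\|^2.$$
Then $\pi_P(\theta_i) \to 1$.
\end{lem}

\begin{proof}
Fix a finite set $F \subset \rL^2(P)_+$ and put $c = \sum_{\xi \in F} \|\xi\|^2$. For $w \in P$, let
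$$Q_i(w) = \sum_{\xi \in F} \langle w\xi, \theta_i(\xi) w \rangle = \sum_{\xi \in F} \langle w \xi w^*, \theta_i(\xi) \rangle.$$
The hypotheses and the Cauchy--Schwarz inequality give $\sum_k Q_i(w_k) \to c$. By self-duality of the cone, the quadratic form $Q_i$ is nonnegative, hence convex. Put $s_i = \sup_{u \in \mathcal U(P)} Q_i(u)$. The Russo--Dye theorem yields $Q_i(w) \leq s_i \|w\|_\infty^2$ for all $w \in P$, so that $\sum_k Q_i(w_k) \leq s_i \leq c$. Thus $s_i \to c$, and
$$\inf_{u \in \mathcal U(P)} \sum_{\xi \in F} \|u^* \theta_i(\xi) u - \xi\|^2 = 2c - 2s_i \to 0.$$
As $F$ is arbitrary, $\pi_P(\theta_i)$ eventually belongs to $\pi_P(\mathcal V)$ for each neighborhood $\mathcal V$ of $\id$.
\end{proof}

\section{Centralizing families in full factors}

In this section, $M$ is a full factor and $\varphi$ is a normal state on $M$, not necessarily faithful. We first extend the definition of fullness from single elements to self-adjoint families.

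\begin{thm}\label{thm-signs}
Let $(h_k)$ be a net of families of self-adjoint elements of $M$ such that $\sum_k h_k^2 \leq 1$ and $h_k \xi \approx \xi h_k$ for all $\xi \in \rL^2(M)$. Then $h_k \xi \approx \varphi(h_k) \xi$ for all $\xi \in \rL^2(M)$.
\end{thm}

\begin{proof}
Fix a unit vector $\xi \in \rL^2(M)$ and $t > 0$. The seminorm $q(x) = \|x\xi - \varphi(x)\xi\|$ vanishes on $\C 1$ and satisfies $q(x) \leq \|x \xi\| + \|x \xi_\varphi\|$. There is a finite set $F \subset \rL^2(M)$ such that
\begin{equation}\label{eq-full}
\forall u \in \mathcal U(M), \quad q(u) \leq t^2 + d_F(u), \quad \text{where } d_F(x)^2 = \sum_{\zeta \in F} \|[x, \zeta]\|^2.
\end{equation}
Otherwise, choose for each $F$ a unitary $u_F$ violating this inequality. Since $q(u_F) \leq 2$, we have $\|[u_F, \zeta]\| \leq 2/n$ as soon as $n\zeta \in F$. So the net $(u_F)_F$ is centralizing, and fullness gives $q(u_F) \to 0$, whereas $q(u_F) > t^2$.

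Now let $h_1, \dots, h_n \in M$ be self-adjoint with $\sum_k h_k^2 \leq 1$. Put $h = \sum_k \varepsilon_k h_k$, where the $\varepsilon_k \in \{\pm 1\}$ are independent uniform signs. We have
$$h^2 = \sum_k h_k^2 + \sum_{k < l} \varepsilon_k \varepsilon_l (h_k h_l + h_l h_k).$$
The random variables $1$ and $\varepsilon_k \varepsilon_l$ $(k < l)$ are orthonormal, so every unit vector $\zeta$ satisfies
\begin{equation}\label{eq-moment}
\mathbb E \|h^2 \zeta\|^2 \leq 1 + 2 \sum_{k, l} \|h_k h_l \zeta\|^2 \leq 1 + 2 \sum_l \|h_l \zeta\|^2 \leq 3.
\end{equation}
Write $e^{\ri t h} = 1 + \ri t h + r$. Functional calculus gives $\|r \zeta\| \leq \frac{t^2}{2} \|h^2 \zeta\|$ for all $\zeta$, and Lemma \ref{lem-lipschitz} $(\rm i)$ gives $d_F(e^{\ri t h}) \leq t \, d_F(h)$. By \eqref{eq-full}, we get
$$q(h) \leq \frac{q(e^{\ri t h}) + q(r)}{t} \leq t + d_F(h) + \frac t2 \left( \|h^2 \xi\| + \|h^2 \xi_\varphi\| \right).$$
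Take $\rL^2$-norms with respect to the signs. Using the orthonormality of the $\varepsilon_k$ and \eqref{eq-moment}, we obtain
$$\Big( \sum_k q(h_k)^2 \Big)^{1/2} \leq (1 + \sqrt 3)\, t + \Big( \sum_k d_F(h_k)^2 \Big)^{1/2}.$$
The set $F$ does not depend on the family, so this inequality extends to infinite families by taking the supremum over finite subfamilies. For the net in the statement, the last term tends to $0$. Since $t > 0$ is arbitrary, $\sum_k q(h_k)^2 \to 0$.
\end{proof}

The families that arise from $M \ovt N$ are not self-adjoint, and they centralize only up to positive weights. The polar decomposition removes these weights.

\begin{thm}\label{thm-families}
Let $(\alpha_i)_{i \in I}$ be a net in $\Aut(M)$. Let $(x_k)$ and $(\lambda_k)$ be nets of families in $M$ and in $[0, \infty)$ such that
\begin{equation}\label{eq-bounds}
\sum_k x_k^* x_k \leq 1, \qquad \sum_k \lambda_k^2 \, x_k x_k^* \leq 1,
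\end{equation}
and $x_k \xi \approx \lambda_k \alpha_i(\xi) x_k$ for all $\xi \in \rL^2(M)$.
\begin{itemize}
\item[$(\rm i)$] If $\alpha_i = \id$ for all $i$, then $x_k \xi \approx \varphi(x_k) \xi$ for all $\xi \in \rL^2(M)$.
\item[$(\rm ii)$] If $\sum_k x_k^* x_k = 1$ for all $i$, then $\pi_M(\alpha_i) \to 1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $x_k = v_k |x_k| = |x_k^*| v_k$ be the polar decomposition and put
$$h_k = |x_k|, \quad h_k' = \lambda_k \alpha_i^{-1}(|x_k^*|), \quad \mu_k = \varphi(h_k), \quad \mu_k' = \varphi(h_k').$$
For $\xi \in \rL^2(M)_+$, Lemma \ref{lem-lipschitz} $(\rm ii)$ with $\xi' = \lambda_k \alpha_i(\xi)$ gives
$$\sum_k \left( \|[h_k, \xi]\|^2 + \|[h_k', \xi]\|^2 \right) \leq 2 \sum_k \|x_k \xi - \lambda_k \alpha_i(\xi) x_k\|^2 \to 0.$$
Since the cone spans $\rL^2(M)$ and \eqref{eq-bounds} holds, Theorem \ref{thm-signs} applies to $(h_k)$ and to $(h_k')$. Hence $h_k \xi \approx \mu_k \xi$ and $\xi h_k' \approx h_k' \xi \approx \mu_k' \xi$ for all $\xi \in \rL^2(M)$. Taking for $\xi$ a unit vector, we find
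$$\mu_k \approx \|h_k \xi\| = \|x_k \xi\| \approx \|\lambda_k \alpha_i(\xi) x_k\| = \|\xi h_k'\| \approx \mu_k'.$$
Put $w_k = \mu_k v_k$. Then $\sum_k \|w_k\|_\infty^2 \leq \sum_k \varphi(h_k^2) \leq 1$, and for all $\xi \in \rL^2(M)$ we have
\begin{equation}\label{eq-polar}
w_k \xi \approx x_k \xi \approx \lambda_k \alpha_i(\xi) x_k = \alpha_i(\xi h_k') v_k \approx \mu_k' \alpha_i(\xi) v_k \approx \alpha_i(\xi) w_k.
\end{equation}

{\bf Proof of $(\rm i)$.} Here \eqref{eq-polar} gives $w_k \xi \approx \xi w_k$ for all $\xi$, and applying $J$ gives the same for $w_k^*$. The real and imaginary parts of $(w_k)$ therefore satisfy the hypotheses of Theorem \ref{thm-signs}, so $x_k \xi \approx w_k \xi \approx \varphi(w_k) \xi$. Finally, $x_k \xi_\varphi \approx w_k \xi_\varphi$ implies $\varphi(x_k) \approx \varphi(w_k)$.

{\bf Proof of $(\rm ii)$.} Here $\sum_k \|x_k \xi\|^2 = \|\xi\|^2$, so \eqref{eq-polar} shows that $(w_k)$ and $(\alpha_i)_{i \in I}$ satisfy the hypotheses of Lemma \ref{lem-convex}.
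\end{proof}

\section{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor-main}}

To apply Theorem \ref{thm-families}, we expand elements of $M \ovt N$ in a basis of $\rL^2(N)$ that nearly diagonalizes a relative modular operator.

\begin{lem}\label{lem-slices}
Let $M$ and $N$ be von Neumann algebras, $z \in \Ball(M \ovt N)$, $\eta, \eta' \in \rL^2(N)_+$ unit vectors and $\delta > 0$. There exist an orthonormal basis $(e_k)_k$ of $\rL^2(N)$, elements $x_k \in M$ and numbers $\lambda_k \geq 0$ satisfying \eqref{eq-bounds} such that for all $\xi, \xi' \in \rL^2(M)$ we have $z(\xi \otimes \eta) = \sum_k x_k \xi \otimes e_k$ and
\begin{equation}\label{eq-slices}
\Big( \sum_k \|x_k \xi - \lambda_k \xi' x_k\|^2 \Big)^{1/2} \leq \|z(\xi \otimes \eta) - (\xi' \otimes \eta') z\| + \delta \|\xi\|.
\end{equation}
\end{lem}

\begin{proof}
Let $D$ and $p$ be as in \eqref{eq-modular}. For $s > 0$, let $f(s)$ be the largest integer power of $1 + \delta$ not exceeding $s$, and put $g(s) = f(s)/s$. Put also $f(0) = 0$ and $g(0) = 1$. Then $g(D)$ is a contraction and $\|1 - g(D)\|_\infty \leq \delta$. Since $f$ takes countably many values, $\rL^2(N)$ has an orthonormal basis $(e_k)_k$ with $f(D) e_k = \lambda_k e_k$ and $\lambda_k \geq 0$.

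Define a contraction $T$ on $\rL^2(N)$ by $T\zeta = g(D)(\zeta p)$, and define $\omega_k \in N_*$ by $\omega_k(b) = \langle b\eta, e_k \rangle$. By \eqref{eq-modular}, we have $T(\eta' b) = f(D)(b \eta)$, hence $\langle T(\eta' b), e_k \rangle = \lambda_k \omega_k(b)$ for all $b \in N$. With $x_k = (\id \otimes \omega_k)(z)$, it follows that
$$z(\xi \otimes \eta) = \sum_k x_k \xi \otimes e_k \quad \text{and} \quad (1 \otimes T)\big( (\xi' \otimes \eta') z \big) = \sum_k \lambda_k \xi' x_k \otimes e_k.$$
Indeed, once paired with a vector $\zeta \otimes e_k$, each identity is an equality between two normal functionals of $z$ that agree on elementary tensors.

Taking norms gives $\sum_k \|x_k \xi\|^2 \leq \|\xi\|^2$ and $\sum_k \lambda_k^2 \|\xi' x_k\|^2 \leq \|\xi'\|^2$ for all $\xi$ and $\xi'$, which is \eqref{eq-bounds}. The vector $z(\xi \otimes \eta)$ is fixed by right multiplication by $1 \otimes p$, so $1 \otimes T$ moves it by at most $\delta \|\xi\|$. As $1 \otimes T$ is a contraction, \eqref{eq-slices} follows from the triangle inequality.
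\end{proof}

\begin{thm}\label{thm-tensor}
Let $M$ be a full factor with a normal state $\varphi$ and let $N$ be a von Neumann algebra. Let $\eta \in \rL^2(N)_+$ be a unit vector. Suppose that $z_i \in \Ball(M \ovt N)$, $\alpha_i \in \Aut(M)$ and unit vectors $\eta_i \in \rL^2(N)_+$ $(i \in I)$ satisfy
\begin{equation}\label{eq-tensor}
\forall \xi \in \rL^2(M), \quad \lim_i \|z_i(\xi \otimes \eta) - (\alpha_i(\xi) \otimes \eta_i) z_i\| = 0.
\end{equation}
\begin{itemize}
\item[$(\rm i)$] If $\alpha_i = \id$ for all $i$, then $\|(z_i - 1 \otimes \rE_\varphi(z_i))(\xi \otimes \eta)\| \to 0$ for all $\xi \in \rL^2(M)$.
\item[$(\rm ii)$] If $z_i$ is unitary for all $i$, then $\pi_M(\alpha_i) \to 1$.
\end{itemize}
\end{thm}

\begin{proof}
Replacing $I$ by $I \times \N$ affects neither the hypotheses nor the conclusions, so we may choose $\delta_i > 0$ with $\delta_i \to 0$. Apply Lemma \ref{lem-slices} to $z_i$, $\eta$, $\eta_i$ and $\delta_i$ for each $i$. By \eqref{eq-slices} with $\xi' = \alpha_i(\xi)$, the resulting nets of families $(x_k)$ and $(\lambda_k)$ satisfy the hypotheses of Theorem \ref{thm-families}.

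By \eqref{eq-expectation}, we have $\rE_\varphi(z_i) \eta = \sum_k \varphi(x_k) e_k$. Therefore
$$\|(z_i - 1 \otimes \rE_\varphi(z_i))(\xi \otimes \eta)\|^2 = \sum_k \|x_k \xi - \varphi(x_k) \xi\|^2,$$
and $(\rm i)$ follows from Theorem \ref{thm-families} $(\rm i)$. If $z_i$ is unitary, then $\sum_k \|x_k \xi\|^2 = \|z_i(\xi \otimes \eta)\|^2 = \|\xi\|^2$ for all $\xi$, so $(\rm ii)$ follows from Theorem \ref{thm-families} $(\rm ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix a normal state $\varphi$ on $M$.

{\bf Proof of the first statement.} We may assume that $\|z_i\|_\infty \leq 1$ for all $i$. Put $y_i = \rE_\varphi(z_i) \in \Ball(N)$. By \eqref{eq-expectation}, we have $\|[y_i, \eta]\| \leq \|[z_i, \xi_\varphi \otimes \eta]\| \to 0$ for all $\eta \in \rL^2(N)$, so $(y_i)_{i \in I}$ is centralizing. For each unit vector $\eta \in \rL^2(N)_+$, Theorem \ref{thm-tensor} $(\rm i)$ with $\eta_i = \eta$ gives $(z_i - 1 \otimes y_i)(\xi \otimes \eta) \to 0$ for all $\xi \in \rL^2(M)$. These vectors $\xi \otimes \eta$ span a dense subspace and the net is uniformly bounded. Hence $z_i - 1 \otimes y_i \to 0$ strongly.

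{\bf Proof of the second statement.} The map $(\alpha, \beta) \mapsto \alpha \otimes \beta$ is continuous, as one sees on the vectors $\xi \otimes \eta$. Since $\pi_M \times \pi_N$ is open and surjective, $\iota$ is continuous.

To check that $\iota$ is injective, let $\alpha \otimes \beta = \Ad(z)$ with $z \in \mathcal U(M \ovt N)$. Choose $\omega \in N_*$ with $x = (\id \otimes \omega)(z) \neq 0$. Then $xa = \alpha(a)x$ for all $a \in M$. As $M$ is a factor, $x^*x$ and $xx^*$ are scalars, so $x$ is a multiple of a unitary $v$ and $\alpha = \Ad(v)$. The unitary $(v^* \otimes 1)z$ commutes with $M \otimes 1$. It therefore lies in $1 \otimes N$, and it implements $\beta$.

It remains to prove that $\iota^{-1}$ is continuous at $1$. Assume that $\pi_{M \ovt N}(\alpha_i \otimes \beta_i) \to 1$. It suffices to show that $\pi_M(\alpha_i) \to 1$ and $\pi_N(\beta_i) \to 1$ along some subnet. After passing to a subnet, there are unitaries $z_i$ with $\Ad(z_i^*) \circ (\alpha_i \otimes \beta_i) \to \id$. Then \eqref{eq-tensor} holds for any unit vector $\eta \in \rL^2(N)_+$, with $\eta_i = \beta_i(\eta)$. By Theorem \ref{thm-tensor} $(\rm ii)$, we have $\pi_M(\alpha_i) \to 1$.

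Since $\iota$ is a continuous homomorphism, it follows that $\pi_{M \ovt N}(\id \otimes \beta_i) \to 1$. Along a further subnet, choose unitaries $u_i$ with $\Ad(u_i^*) \circ (\id \otimes \beta_i) \to \id$, and put $b_i = \rE_\varphi(u_i) \in \Ball(N)$. For each unit vector $\eta \in \rL^2(N)_+$, we have
$$\forall \xi \in \rL^2(M), \quad \|u_i(\xi \otimes \eta) - (\xi \otimes \beta_i(\eta)) u_i\| \to 0.$$
From \eqref{eq-expectation} we get $\|b_i \eta - \beta_i(\eta) b_i\| \to 0$. From Theorem \ref{thm-tensor} $(\rm i)$ we get $\|u_i(\xi_\varphi \otimes \eta) - \xi_\varphi \otimes b_i \eta\| \to 0$, and so $\|b_i \eta\| \to 1$. Lemma \ref{lem-convex}, applied to the families with the single element $b_i$, shows that $\pi_N(\beta_i) \to 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
We argue as in \cite{HMV16}. Modulo nets tending strongly to $0$, a centralizing net of the factor $M_1 \ovt M_2$ is a centralizing net of $M_2$ by Theorem \ref{thm-main}, hence a bounded net of scalars because $M_2$ is full. So $M_1 \ovt M_2$ is full.

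For $j \in \{1, 2\}$, let $\psi_j$ be a faithful normal semifinite weight on $M_j$. Since $\sigma_t^{\psi_1 \otimes \psi_2} = \sigma_t^{\psi_1} \otimes \sigma_t^{\psi_2}$, the modular homomorphism of $M_1 \ovt M_2$ is
$$t \mapsto \iota\big( \pi_{M_1}(\sigma_t^{\psi_1}), \pi_{M_2}(\sigma_t^{\psi_2}) \big).$$
As $\iota$ is a homeomorphism onto its range, $\tau(M_1 \ovt M_2)$ is the topology generated by $\tau(M_1)$ and $\tau(M_2)$.
\end{proof}

\begin{thebibliography}{HMV16}

\bibitem[AG26]{AG26} H. Ando, I. Goldbring, {\it Fullness of ${\rm II_1}$ factors is preserved under ultraproducts.} arXiv:2612.22393.

\bibitem[Ar77]{Ar77} H. Araki, {\it Relative entropy for states of von Neumann algebras} II. Publ. Res. Inst. Math. Sci. {\bf 13} (1977), 173--192.

\bibitem[Ch26]{Ch26} I. Chifan, {\it Primeness for von Neumann algebras arising from negatively curved groups.} arXiv:2612.21612.

\bibitem[Co74]{Co74} A. Connes, {\it Almost periodic states and factors of type ${\rm III_1}$.} J. Funct. Anal. {\bf 16} (1974), 415--445.

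\bibitem[Co76]{Co76} A. Connes, {\it Classification of injective factors.} Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem[Ha75]{Ha75} U. Haagerup, {\it The standard form of von Neumann algebras.} Math. Scand. {\bf 37} (1975), 271--283.

\bibitem[Ha85]{Ha85} U. Haagerup, {\it A new proof of the equivalence of injectivity and hyperfiniteness for factors on a separable Hilbert space.} J. Funct. Anal. {\bf 62} (1985), 160--201.

\bibitem[HMV16]{HMV16} C. Houdayer, A. Marrakchi, P. Verraedt, {\it Fullness and Connes' $\tau$ invariant of type ${\rm III}$ tensor product factors.} J. Math. Pures Appl. {\bf 121} (2019), 113--134. arXiv:1611.07914.

\bibitem[Ma16]{Ma16} A. Marrakchi, {\it Spectral gap characterization of full type ${\rm III}$ factors.} arXiv:1605.09613.

\bibitem[Ma17a]{Ma17a} A. Marrakchi, {\it Strongly ergodic actions have local spectral gap.} arXiv:1707.00438.

\bibitem[Ma17b]{Ma17b} A. Marrakchi, {\it Stability of products of equivalence relations.} Compos. Math. {\bf 154} (2018), 2005--2019.

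\bibitem[Ma18]{Ma18} A. Marrakchi, {\it Full factors, bicentralizer flow and approximately inner automorphisms.} arXiv:1811.10253.

\bibitem[MvN43]{MvN43} F.J. Murray, J. von Neumann, {\it On rings of operators.} IV. Ann. of Math. {\bf 44} (1943), 716--808.

\bibitem[RD66]{RD66} B. Russo, H.A. Dye, {\it A note on unitary operators in ${\rm C}^*$-algebras.} Duke Math. J. {\bf 33} (1966), 413--416.

\bibitem[Ta03]{Ta03} M. Takesaki, {\it Theory of operator algebras.} II. Encyclopaedia of Mathematical Sciences {\bf 125}, Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
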